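\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\cant}{\mathcal{C}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Hb}{\mathrm{H}^2_{\mathrm b}}
\newcommand{\id}{\mathrm{id}}

\title{On the cube problem for quasi-isometry and measure equivalence}
\author{Claude}
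\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely generated group which is isomorphic to its cube, but is neither quasi-isometric nor measure equivalent to its square. This settles Tarski's cube problem for both relations. It also shows that, for either of them, square roots are not unique and the Schr\"oder--Bernstein property for direct factors fails. More generally, every countable commutative semigroup is realized by direct products of finitely generated torsion-free groups which are pairwise neither quasi-isometric nor measure equivalent.\par
Our examples are groups of sections of a continuous family of free products over a totally disconnected compact space. We prove that this space can be recovered from the quasi-isometry class of the group, and also from its measure equivalence class.
\end{abstract}

{\small\noindent\textbf{MSC-classification:} Primary 20F65, 37A20; Secondary 20E06, 06E15.}

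\tableofcontents

\section{Introduction}

Quasi-isometry and measure equivalence~\cite{Gro93} are compatible with direct products, so each of them turns finitely generated groups into a commutative semigroup. We are interested in the laws satisfied by these two semigroups, starting with the following classical ones.

\begin{definition}\label{def:properties}
An equivalence relation $\sim$, compatible with direct products, has
\begin{itemize}
\item the \textit{cube property} if $G\sim G^3$ implies $G\sim G^2$;
\item the \textit{square root property} if $G^2\sim H^2$ implies $G\sim H$;
\item the \textit{Schr\"oder--Bernstein property} if $G\sim H\times K$ and $H\sim G\times L$ imply $G\sim H$.
\end{itemize}
\end{definition}

The cube property follows from either of the other two. Indeed, when $G\sim G^3$, the objects $G$ and $G^2$ have equivalent squares, and each is a factor of the other.

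\paragraph{The cube problem for isomorphism.}
Deciding whether a class of structures has the cube property is known as \textit{Tarski's cube problem} for that class. For the isomorphism relation, the property fails among Boolean algebras~\cite{Han57}, even countable ones~\cite{Ket78}, and among Banach spaces~\cite{Gow96}. It holds among linear orders, by a theorem of Ervin~\cite{Erv17}, whose paper also gives the history of the subject. For finitely generated groups, the answer is due to Tyrer Jones.

\begin{theorem}[\cite{Tyr80}]\label{thm:TJ}
There is a finitely generated group $G$ with $G\cong G^3$ and $G\not\cong G^2$.
\end{theorem}

Finitely generated groups isomorphic to their squares are constructed in~\cite{Tyr74,Mei82}, and recent examples have property~(T)~\cite{PT26}.

\paragraph{Rigidity for direct products.}
Up to quasi-isometry or measure equivalence, the standard results point towards unique factorization. The first one below is due to Kapovich, Kleiner and Leeb, and the second one to Monod and Shalom.

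\begin{theorem}[\cite{KKL98}]
Let $G_1,\dots,G_m,H_1,\dots,H_n$ be non-elementary hyperbolic groups. If $\prod G_i$ and $\prod H_j$ are quasi-isometric, then $m=n$ and, after reordering, $G_i$ is quasi-isometric to $H_i$ for every $i$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.16]{MS06}}]
Let $G_1,\dots,G_m,H_1,\dots,H_n$ be countable torsion-free groups, each having non-zero second bounded cohomology with coefficients in its regular representation. If $\prod G_i$ and $\prod H_j$ are measure equivalent, then $m=n$ and, after reordering, $G_i$ is measure equivalent to $H_i$ for every $i$.
\end{theorem}

Among such products, the three properties of Definition~\ref{def:properties} hold. Outside these classes, unique factorization can fail: $\Z$ is measure equivalent to $\Z^2$~\cite{OW80}, and the first Grigorchuk group is quasi-isometric to its square. However, these examples are idempotents, and they contradict none of the three properties.

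\paragraph{The problem and its solution.}
This leaves the following question, which to our knowledge was unanswered for both relations.

\begin{question}\label{q:main}
Among finitely generated groups, does quasi-isometry have the cube property? Does measure equivalence?
\end{question}

Theorem~\ref{thm:TJ} does not decide it, and the usual invariants are of little help. If an infinite group $G$ is isomorphic to $G^3$, then $G$ and $G^2$ are direct factors of each other. Hence they have the same growth type, asymptotic dimension, isoperimetric profile and ergodic dimension. Moreover, all their $\ell^2$-Betti numbers vanish by the K\"unneth formula.

Our main result is that both semigroups contain every countable commutative semigroup, and that one family of groups serves for both.

\begin{theoremletter}\label{thm:main}
Let $(S,+)$ be a countable commutative semigroup. There are infinite, torsion-free, $8$-generated groups $\G_s$, $s\in S$, such that:
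\begin{itemize}
\item $\G_s\times\G_t\cong\G_{s+t}$ for all $s,t\in S$;
\item if $s\neq t$, then $\G_s$ and $\G_t$ are neither quasi-isometric nor measure equivalent.
\end{itemize}
\end{theoremletter}

Taking $S=\Z/n\Z$ and $S=\bigoplus_{\mathbb N}\Z/2\Z$ gives the two parts of the next statement. The case $n=2$ answers Question~\ref{q:main} in the negative.

\begin{corollaryletter}\label{cor:cube}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $n\ge2$, there is a finitely generated group $\G\cong\G^{n+1}$ such that no two of $\G,\G^2,\dots,\G^n$ are quasi-isometric or measure equivalent.
\item There are infinitely many finitely generated groups, no two of them quasi-isometric or measure equivalent, which have isomorphic squares and are all isomorphic to direct factors of one another.
\end{enumerate}
\end{corollaryletter}

The isomorphisms of Theorem~\ref{thm:main} can be implemented on probability spaces, so the cube property also fails for orbit equivalence of actions.

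\begin{theoremletter}\label{thm:actions}
The groups of Theorem~\ref{thm:main} can be chosen together with essentially free, ergodic, probability measure-preserving actions $\G_s\curvearrowright X_s$ such that the product action $\G_s\times\G_t\curvearrowright X_s\times X_t$ is conjugate to $\G_{s+t}\curvearrowright X_{s+t}$. No two of these actions are stably orbit equivalent.
\end{theoremletter}

\paragraph{Rigidity for groups of sections.}
Let $Y$ be a totally disconnected compact metrizable space. A continuous family of marked groups $(G_y)_{y\in Y}$ determines a finitely generated subgroup $G(Y)$ of $\prod_yG_y$. We work with \textit{admissible} families (Definition~\ref{def:admissible}). This means that each $G_y$ is a free product of two groups that are not finitely presented, and that each clopen set $U\subset Y$ gives a direct factor $G[U]$ of $G(Y)$.

\begin{theoremletter}[see Theorems~\ref{thm:QI} and~\ref{thm:ME}]\label{thm:rigidity}
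Let $(G_y)_{y\in Y}$ and $(H_z)_{z\in Z}$ be admissible families. If $G(Y)$ and $H(Z)$ are quasi-isometric, or measure equivalent, then $Y$ and $Z$ are homeomorphic.
\end{theoremletter}

Ketonen~\cite{Ket78} realized every countable commutative semigroup by disjoint unions of such spaces. Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:rigidity}, once we have admissible families for which countably many prescribed homeomorphisms induce isomorphisms of groups. We build them from amalgams over a free group of infinite rank, with a variable gluing map. Such amalgams go back to Camm~\cite{Cam53}, and the use of commutators to split a finitely generated subgroup of an infinite product is in the spirit of~\cite{Tyr74,Mei82}.

The geometric half of Theorem~\ref{thm:rigidity} comes from a description of all coarse product decompositions.

\begin{theoremletter}[see Theorem~\ref{thm:splitting}]\label{thm:splittingintro}
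Let $(H_z)_{z\in Z}$ be an admissible family and let $X_1,X_2$ be connected graphs. Every quasi-isometry $X_1\times X_2\to H(Z)$ is at bounded distance from a product of maps $X_1\to H[Z_1]$ and $X_2\to H[Z_2]$, for some clopen partition $Z=Z_1\sqcup Z_2$.
\end{theoremletter}

No curvature or rank assumption is made. The proof uses loops that are not consequences of short relations, a source of quasi-isometry invariants already exploited in~\cite{Bow98,DK20}. The measured half of Theorem~\ref{thm:rigidity} starts from the method of Monod and Shalom~\cite{MS06}. The additional difficulty is that $G_y$ need not be a direct factor of $G(Y)$ when $y$ is not isolated. We deal with it by a limiting argument, which also recovers the topology of $Y$.

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} states the results that we quote and introduces families of groups. Section~\ref{sec:construction} contains the construction. Rigidity is proved in Section~\ref{sec:QI} for quasi-isometry and in Section~\ref{sec:ME} for measure equivalence. We deduce Theorems~\ref{thm:main} and~\ref{thm:actions} in Section~\ref{sec:applications}, and we close with some questions in Section~\ref{sec:questions}.

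\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Free groups come with a fixed basis, and $|w|$ is the length of a word $w$. Finitely generated groups carry left-invariant word metrics. Graphs are simplicial, and products of graphs are Cartesian products. For a countable set $I$, we view the set $\Prob(I)$ of probability measures on $I$ as a subset of $\ell^1(I)$.

\subsection{Stone spaces}

A \textit{Stone space} is here a totally disconnected compact metrizable space. It has countably many clopen subsets. By Stone duality, it is determined up to homeomorphism by the set of these subsets, ordered by inclusion. The following is the dual form of Ketonen's theorem on countable Boolean algebras.

\begin{theorem}[\cite{Ket78}]\label{thm:ketonen}
For every countable commutative semigroup $S$, there are pairwise non-homeomorphic Stone spaces $Y_s$, $s\in S$, such that $Y_s\sqcup Y_t$ is homeomorphic to $Y_{s+t}$ for all $s,t\in S$.
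\end{theorem}

We may take all the $Y_s$ non-empty. Indeed, apply the theorem after adjoining a new neutral element $0$ to $S$. If $Y_s$ were empty for some $s\in S$, then $Y_s\cong Y_s\sqcup Y_0=Y_0$, which is excluded.

\subsection{Free products}

Let $P=A*B$ with $A$ and $B$ infinite. We use the following standard facts, see~\cite{Ser80}. The centralizer of a non-trivial element of $A$ is contained in $A$. The commutators $[a,b]$, for $a\in A\setminus\{1\}$ and $b\in B\setminus\{1\}$, form a basis of a free subgroup. Finally, $P$ acts on its Bass--Serre tree freely and transitively on the edges, and all vertices have infinite degree.

\begin{lemma}\label{lem:normal}
Let $M$ be a non-trivial normal subgroup of $P$.
\begin{enumerate}[label=(\roman*)]
\item There are $u_1,u_2\in M$ whose common centralizer in $P$ is trivial.
\item If $M=M_1M_2$ for subgroups with $[M_1,M_2]=1$, then exactly one of $M_1,M_2$ is trivial.
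\end{enumerate}
\end{lemma}

\begin{proof}
For $g\neq1$, let $\chi(g)$ be its unique fixed vertex if $g$ is elliptic, and its axis otherwise. Two non-trivial commuting elements have the same $\chi$. Since $P$ preserves no vertex and no line, $M$ contains non-trivial conjugate elements $u_1,u_2$ with $\chi(u_1)\neq\chi(u_2)$. This proves (i).

Suppose that $M_1$ and $M_2$ are both non-trivial. Then $\chi$ is constant on $(M_1\cup M_2)\setminus\{1\}$. A non-trivial element $m_1m_2$ of $M$, with $m_i\in M_i$, commutes with $m_1$ and $m_2$, one of which is non-trivial. So $\chi$ is constant on $M\setminus\{1\}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:short}
Let $A=F_1/N_1$ and $B=F_2/N_2$ with $F_1,F_2$ free. A word of length at most $r$ in $F_1*F_2$ which is trivial in $A*B$ lies in the normal closure of the words of length at most $r$ in $N_1\cup N_2$.
\end{lemma}

\begin{proof}
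If the word is non-empty, one of its syllables lies in $N_1\cup N_2$, by the normal form theorem. Delete this syllable and argue by induction on the length.
\end{proof}

\subsection{Measure equivalence and bounded cohomology}

\begin{definition}
A \textit{coupling} of two countable groups $G$ and $H$ is a non-zero standard $\sigma$-finite measure space $(\Omega,m)$ with commuting measure-preserving actions of $G$ and $H$, each of which is free and has a fundamental domain of finite measure. The groups are \textit{measure equivalent} if they have a coupling.
\end{definition}

Measure equivalent groups have a coupling which is ergodic for $G\times H$~\cite[Lemma~2.2]{Fur99a}. Groups with stably orbit equivalent, essentially free, ergodic, probability measure-preserving actions are measure equivalent~\cite{Fur99b}.

Given a coupling $\Omega$ and a unitary representation $\pi$ of $H$ on a separable Hilbert space $\mathcal H$, the \textit{induced representation} $\mathrm{Ind}_\Omega\pi$ consists of the $H$-equivariant measurable maps $\Omega\to\mathcal H$ whose norm is square-integrable on an $H$-fundamental domain. The group $G$ acts on it by precomposition. We need three results on the second bounded cohomology $\Hb$. All Hilbert spaces in them are separable.

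\begin{theorem}\label{thm:Hb}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textup{(\cite[Theorem~1.3]{MS06})} If $P$ is a free product of two countably infinite groups, then $\Hb(P,\ell^2(P))\neq0$.
\item \textup{(\cite[Theorem~4.4]{MS06})} If $\Omega$ is a coupling of $G$ and $H$, and $\pi$ is a unitary representation of $H$, then $\Hb(H,\pi)$ injects into $\Hb(G,\mathrm{Ind}_\Omega\pi)$.
\item \textup{(\cite[Theorem~14]{BM02})} Let $\pi$ be a unitary representation of a product $G=G_1\times\dots\times G_n$ of finitely generated groups. If $\Hb(G,\pi)\neq0$, then for some $i$ the subgroup $\prod_{j\neq i}G_j$ has a non-zero invariant vector.
\end{enumerate}
\end{theorem}

We also recall the proof of a well-known fact about quotients.

\begin{lemma}\label{lem:inflation}
If $H\to P$ is a surjective homomorphism and $\pi$ is a unitary representation of $P$, then $\Hb(P,\pi)\to\Hb(H,\pi)$ is injective.
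\end{lemma}

\begin{proof}
Let $K$ be the kernel. Represent a class by a bounded cocycle $c$ with $c(1,\cdot)=c(\cdot,1)=0$. Suppose that its pullback is $(g,h)\mapsto\pi(g)b(h)-b(gh)+b(g)$ with $b$ bounded. Then $b|_K$ is a bounded homomorphism to a Hilbert space, so it vanishes. It follows that $b(gk)=b(g)$ for $g\in H$ and $k\in K$. Thus $b$ descends to a bounded primitive of $c$.
\end{proof}

\subsection{Families of groups}

\begin{definition}
Let $Y$ be a Stone space and $F$ a free group of finite rank. A \textit{family of groups} over $Y$ consists of quotients $G_y=F/N_y$, $y\in Y$, such that $\{y:w\in N_y\}$ is clopen for every $w\in F$. For a closed subset $Y'\subset Y$, the \textit{group of sections} over $Y'$ is
\[
G(Y')=F\Big/\bigcap_{y\in Y'}N_y\ \leqslant\ \prod_{y\in Y'}G_y .
\]
\end{definition}

Every $g=(g_y)\in G(Y)$ has clopen support $\{y:g_y\neq1\}$. For a clopen set $U\subset Y$, we denote by $G[U]$ the normal subgroup of $G(Y)$ formed by the elements supported in $U$. We write $g^U$ for the element of $\prod_yG_y$ that agrees with $g$ on $U$ and is trivial elsewhere.

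\begin{definition}\label{def:admissible}
A family is \textit{split} if $g^U\in G(Y)$ for all $g\in G(Y)$ and all clopen $U\subset Y$. It is \textit{admissible} if it is split and $G_y=A_y*B_y$, as a quotient of $F=F_1*F_2$, where $(A_y)$ and $(B_y)$ are families of quotients of $F_1$ and $F_2$ none of which is finitely presented.
\end{definition}

In a split family, restriction gives an isomorphism $G[U]\cong G(U)$, and each finite clopen partition $Y=U_1\sqcup\dots\sqcup U_n$ gives
\begin{equation}\label{eq:product}
G(Y)=G[U_1]\times\dots\times G[U_n].
\end{equation}
In an admissible family, $A_y$ and $B_y$ are infinite, so $G[U]$ is infinite whenever $U\neq\emptyset$. Finally, the restriction of an admissible family to a closed subset $Y'$ is admissible, since every clopen subset of $Y'$ is the trace of a clopen subset of $Y$.

\section{Construction of admissible families}\label{sec:construction}

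\subsection{A family over the full shift}

Let $Q$ be a free group of rank $2$. It acts on the Cantor set $\cant=\{\pm1\}^Q$ by $(qy)(p)=y(q^{-1}p)$.

\begin{theorem}\label{thm:family}
There is an admissible family $(G_y)_{y\in\cant}$ of torsion-free quotients of a free group of rank $8$ with the following property. For each $q\in Q$ there are isomorphisms $G_y\to G_{qy}$, $y\in\cant$, which induce an isomorphism $G(Y)\to G(qY)$ for every closed set $Y\subset\cant$.
\end{theorem}

Every countable torsion-free group embeds in a torsion-free $2$-generated group with exactly two conjugacy classes~\cite[Corollary~1.2]{Osi10}. We can thus fix a torsion-free $2$-generated simple group $T$ containing the free group $Q*\langle a\rangle$ of rank $3$. The elements $a_q=qaq^{-1}$, $q\in Q$, form a basis of a free subgroup $E\leqslant T$.

Let $T'$ be a second copy of $T$, whose elements and subgroups we mark with a prime. For $y\in\cant$, let $\alpha_y\colon E\to E'$ be the isomorphism sending $a_q$ to $(a_q')^{y(q)}$, and form the amalgam
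\[
A_y=\big\langle\, T,T'\ \big|\ a_q=(a'_q)^{y(q)},\ q\in Q\,\big\rangle .
\]
It is torsion-free. We regard it as a quotient of a free group of rank $4$, through $T*T'$.

\begin{lemma}\label{lem:A}
The groups $A_y$ form a split family over $\cant$, and none of them is finitely presented.
\end{lemma}

\begin{proof}
Let $w\in T*T'$. We show that $\{y:w=1\text{ in }A_y\}$ is clopen, by induction on the number of syllables of $w$. If there is at most one syllable, the condition does not depend on $y$. If there are at least two and none lies in $E\cup E'$, then $w\neq1$ in every $A_y$. Otherwise, replace a syllable in $E\cup E'$ by its image under $\alpha_y^{\pm1}$. This lowers the number of syllables without changing the element of $A_y$. The new word depends on finitely many coordinates of $y$, so the induction hypothesis applies on each piece of a finite clopen partition of $\cant$. Hence $(A_y)$ is a family.

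We view $T$ and $T'$ as diagonal subgroups of $A(\cant)$. For a clopen set $U$, the set $\{t\in T:t^U\in A(\cant)\}$ is a normal subgroup of $T$. Let $\mathcal B$ be the collection of those $U$ for which this subgroup is non-trivial, and hence equal to $T$. For $C_q=\{y:y(q)=-1\}$, the defining relations give
\begin{equation}\label{eq:cylinder}
a_q(a_q')^{-1}=(a_q^2)^{C_q}=\big((a'_q)^{-2}\big)^{C_q}\quad\text{in }A(\cant).
\end{equation}
So $C_q\in\mathcal B$. The identities $t^{\cant\setminus U}=t\,(t^U)^{-1}$ and $[s^U,t^V]=[s,t]^{U\cap V}$ show that $\mathcal B$ is stable under complements and intersections, as $T$ is not abelian. Therefore $\mathcal B$ contains every clopen set. By~\eqref{eq:cylinder}, the same argument applies to $T'$. Since $g\mapsto g^U$ is a homomorphism and $T\cup T'$ generates $A(\cant)$, the family is split.

Finally, if $A_y$ were finitely presented, the kernel of $T*T'\to A_y$ would be normally generated by the relations indexed by a finite set $J\subset Q$. These relations define an amalgam over $\langle a_q:q\in J\rangle$. In that amalgam, $a_p\neq(a_p')^{\pm1}$ for $p\notin J$, a contradiction.
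\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Set $G_y=A_y*A_y$. These torsion-free groups form a family by Lemmas~\ref{lem:short} and~\ref{lem:A}. The group $G(\cant)$ is generated by two copies of $A(\cant)$, each stable under $g\mapsto g^U$. So the family is split, and hence admissible.

Given $q\in Q$, let $\theta_q$ be the automorphism of $T*T'$ which is conjugation by $q$ on $T$ and by $q'$ on $T'$. It sends the relation $a_p=(a_p')^{y(p)}$ to $a_{qp}=(a'_{qp})^{(qy)(qp)}$. Consequently the automorphism $\theta_q*\theta_q$ of $(T*T')*(T*T')$ sends the kernel of the map onto $G_y$ to the kernel of the map onto $G_{qy}$. This automorphism does not depend on $y$, so it induces all the required isomorphisms.
\end{proof}

\subsection{Realizing homeomorphisms by translations}

\begin{proposition}\label{prop:coding}
Let $X$ be a countable disjoint union of Stone spaces, and let $\mathcal I$ be a countable set of homeomorphisms between compact open subsets of $X$. There is a continuous injection $e\colon X\to\cant$ such that, for every $\iota\colon U\to V$ in $\mathcal I$, some $q\in Q$ satisfies $e(\iota x)=q\,e(x)$ for all $x\in U$.
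\end{proposition}

\begin{proof}
The space $X$ has countably many compact open subsets $U$, so we may assume that $\mathcal I$ contains all the maps $\id_U$. Choose a subgroup $Q_0\leqslant Q$ with a free basis $(q_\iota)_{\iota\in\mathcal I}$. Let it act by homeomorphisms on $X\times\{\pm1\}$ as follows: for $\iota\colon U\to V$, the element $q_\iota$ exchanges $(x,1)$ and $(\iota x,-1)$ for each $x\in U$, and fixes all other points.

Let $\sigma\colon X\times\{\pm1\}\to\{\pm1\}$ be the projection. For $\xi\in X\times\{\pm1\}$, define $\hat e(\xi)\in\cant$ by
\[
\hat e(\xi)(q)=\begin{cases}\sigma(q^{-1}\xi)&\text{if }q\in Q_0,\\ 1&\text{otherwise.}\end{cases}
\]
The map $\hat e$ is continuous and $Q_0$-equivariant. Put $e(x)=\hat e(x,1)$. We have $e(x)(q_{\id_U})=-1$ if and only if $x\in U$, so $e$ is injective. Lastly, for $\iota\colon U\to V$ and $x\in U$ we have $(\iota x,1)=q_{\id_V}q_\iota(x,1)$, so we can take $q=q_{\id_V}q_\iota$.
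\end{proof}

\section{Quasi-isometric rigidity of groups of sections}\label{sec:QI}

\subsection{Coarse product decompositions}

In a product of two graphs, horizontal loops commute with vertical loops once the squares are filled in. We send these loops to a finitely presented cover of $H_z$. That cover is a free product, so only one of the two kinds of loops can survive in it. The surviving loops then prevent the other direction from moving far in $H_z$.

\begin{theorem}\label{thm:splitting}
Let $(H_z)_{z\in Z}$ be an admissible family, let $X_1,X_2$ be connected graphs, and let $f\colon X_1\times X_2\to H(Z)$ be a quasi-isometry. There is a clopen partition $Z=Z_1\sqcup Z_2$ such that, for $i=1,2$, the set
\[
\big\{(f(x)^{-1}f(x'))^{Z_i}: x\text{ and }x'\text{ have the same $i$-th coordinate}\big\}
\]
is finite.
\end{theorem}

This says that the $H[Z_i]$-component of $f$ depends only on the $i$-th coordinate, up to a bounded error. It is therefore a restatement of Theorem~\ref{thm:splittingintro}.

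Write $H_z=A_z*B_z$ as a quotient of $F=F_1*F_2$, and let $R$ be the kernel of $F\to H(Z)$. For $r\ge1$, let $R_r$ be the normal closure of the words of length at most $r$ in $R$. Let $\tilde A_z$ be the quotient of $F_1$ by the relations of $A_z$ of length at most $r$, define $\tilde B_z$ likewise, and set $P_z=\tilde A_z*\tilde B_z$. The two free factors are infinite, and $F\to H_z$ factors through $P_z$.

\begin{lemma}\label{lem:covers}
Fix $r\geq1$. There is a finite partition of $Z$ into non-empty clopen sets $W$, on each of which $P_z$ is a constant quotient $P_W$ of $F$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item the map $F\to H(W)$ factors through $P_W$;
\item the image of $R_r$ in $P_W$ is trivial;
\item the image $M_W$ of $R$ in $P_W$ is a non-trivial normal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many words of length at most $r$, and each is trivial on a clopen subset of $Z$. This gives the partition. Item (i) follows from the definition of $H(W)$, and (ii) from Lemma~\ref{lem:short}.

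For (iii), fix $z\in W$. Since $A_z$ is not finitely presented, some $a\in F_1$ is trivial in $A_z$ but not in $\tilde A_z$. Let $U\ni z$ be the clopen set on which $a$ is trivial. Choose $b\in F_2$ non-trivial in $B_z$. As the family is split, some word $c\in F$ represents $b^U$ in $H(Z)$. The sections $a$ and $c$ have disjoint supports, so $[a,c]\in R$.

In $P_W$, the centralizer of $a$ lies in $\tilde A_z$. The element $c$ does not lie in $\tilde A_z$, because its image in $H_z$ is $b\notin A_z$. Hence $[a,c]\neq1$ in $P_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Choose constants $L,C\geq1$ such that $f$ sends adjacent vertices to points at distance at most $L$, has $L$-dense image, and satisfies $d(x,x')\le C$ whenever $d(f(x),f(x'))\le 2L+1$. To each oriented edge $(x,x')$ of $X_1\times X_2$, assign a word of length at most $L$ representing $f(x)^{-1}f(x')$, with opposite edges receiving inverse words. Multiplying along an edge path $\gamma$ gives a word $w(\gamma)\in F$. It has length at most $L|\gamma|$, and it lies in $R$ if $\gamma$ is a loop. Set $r=\max(4L,CL+2L+1)$.

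\medskip
\noindent\textit{Step 1: for every vertex $x$ and every $u\in R$, there is a loop $\gamma$ at $x$ with $|\gamma|\le C|u|$ and $w(\gamma)\equiv u$ modulo $R_r$.}

Write $u=s_1\cdots s_n$ with $n=|u|$, and let $h_j=f(x)s_1\cdots s_j\in H(Z)$. Choose vertices $x^{(j)}$, and words $v_j$ of length at most $L$ representing $h_j^{-1}f(x^{(j)})$, with $x^{(0)}=x^{(n)}=x$ and $v_0=v_n=1$. Join $x^{(j-1)}$ to $x^{(j)}$ by a path $\gamma_j$ of length at most $C$. The word $w(\gamma_j)^{-1}v_{j-1}^{-1}s_jv_j$ lies in $R$ and has length at most $r$. So the loop $\gamma=\gamma_1\cdots\gamma_n$ satisfies
\[
w(\gamma)\equiv\prod_{j=1}^nv_{j-1}^{-1}s_jv_j=u\pmod{R_r}.
\]

\noindent\textit{Step 2: definition of the partition.}

Apply Lemma~\ref{lem:covers} with this $r$, and fix one of the sets $W$. The boundary of each square of $X_1\times X_2$ is sent by $w$ into $R_r$. Hence the image of $w(\gamma)$ in $P_W$ depends only on the homotopy class of $\gamma$, relative to its endpoints, in the square complex $X_1\times X_2$. For a vertex $x=(x_1,x_2)$, we obtain a homomorphism
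\[
\pi_1(X_1,x_1)\times\pi_1(X_2,x_2)\longrightarrow P_W,
\]
whose image is $M_W$ by Step 1. Let $M_1(x)$ and $M_2(x)$ be the images of the two factors. By Lemma~\ref{lem:normal}(ii), exactly one of them is trivial. Changing $x$ conjugates both subgroups, so which one is trivial does not depend on $x$. Let $Z_i$ be the union of the sets $W$ for which $M_i(x)$ is non-trivial.

\medskip
\noindent\textit{Step 3: finiteness.}

By symmetry it is enough to treat $i=1$. Fix $W\subset Z_1$. By Lemma~\ref{lem:normal}(i), there are words $u_1,u_2\in R$ whose images in $P_W$ have trivial common centralizer. Let $x=(x_1,x_2)$ and $x'=(x_1,x_2')$. Take a path $\delta$ from $x$ to $x'$ inside $\{x_1\}\times X_2$, and let $t$ be the image of $w(\delta)$ in $P_W$.

For $k=1,2$, Step 1 gives a loop $\lambda_k$ at $x$, of length at most $C|u_k|$, with $w(\lambda_k)=u_k$ in $P_W$. Since $M_2(x)$ is trivial, both properties persist when $\lambda_k$ is replaced by its projection to $X_1\times\{x_2\}$, and we make this replacement. Let $\lambda_k'$ be the parallel copy of $\lambda_k$ in $X_1\times\{x_2'\}$. It is homotopic to $\delta^{-1}\lambda_k\delta$, so
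\[
t^{-1}u_kt=w(\lambda_k')\ \text{ in }P_W,\qquad\text{with }|w(\lambda_k')|\le LC|u_k|.
\]
Thus the pair $(t^{-1}u_1t,\,t^{-1}u_2t)$ lies in a finite set independent of $x$ and $x'$. This pair determines $t$, by the choice of $u_1,u_2$. In turn, $t$ determines $(f(x)^{-1}f(x'))^W$, by Lemma~\ref{lem:covers}(i). As $Z_1$ is a finite union of sets $W$, the proof is complete.
\end{proof}

\subsection{Recovering the base space}

\begin{theorem}\label{thm:QI}
Let $(G_y)_{y\in Y}$ and $(H_z)_{z\in Z}$ be admissible families. If $G(Y)$ and $H(Z)$ are quasi-isometric, then $Y$ and $Z$ are homeomorphic.
\end{theorem}

\begin{proof}
Write $D\prec D'$ when $D$ lies in a bounded neighbourhood of $D'$. For clopen sets $U,V\subset Y$ we have
\begin{equation}\label{eq:order}
G[U]\prec G[V]\iff U\subset V.
\end{equation}
Indeed, if $G[U]\prec G[V]$, then the projection of $G[U]$ to $G[Y\setminus V]$ is finite. This projection is $G[U\setminus V]$, so $U\setminus V$ is empty. The same equivalence holds in $H(Z)$.

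Let $f\colon G(Y)\to H(Z)$ be a quasi-isometry with quasi-inverse $\bar f$. Let $U_1\subset Y$ be clopen, with complement $U_2$. By~\eqref{eq:product}, the product of Cayley graphs of $G[U_1]$ and $G[U_2]$ is a Cayley graph of $G(Y)$. Theorem~\ref{thm:splitting} therefore gives a clopen partition $Z=Z_1\sqcup Z_2$ with $f(G[U_i])\prec H[Z_i]$ for $i=1,2$. Applied to $\bar f$ and to this partition, it gives $Y=V_1\sqcup V_2$ with $\bar f(H[Z_i])\prec G[V_i]$. Then $G[U_i]\prec G[V_i]$, so $U_i\subset V_i$ for both $i$, and hence $U_i=V_i$.

It follows that $f(G[U_1])$ is at finite Hausdorff distance from $H[Z_1]$. By~\eqref{eq:order}, this property determines $Z_1$, and the map $U_1\mapsto Z_1$ preserves inclusions. The same construction for $\bar f$ provides its inverse. We have obtained an isomorphism between the ordered sets of clopen subsets of $Y$ and of $Z$, and Stone duality concludes.
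\end{proof}

\section{Measure equivalence rigidity of groups of sections}\label{sec:ME}

\begin{theorem}\label{thm:ME}
Let $(G_y)_{y\in Y}$ and $(H_z)_{z\in Z}$ be admissible families. If $G(Y)$ and $H(Z)$ are measure equivalent, then $Y$ and $Z$ are homeomorphic.
\end{theorem}

Write $G=G(Y)$ and $H=H(Z)$. The trivial group is not measure equivalent to an infinite group, so we may assume that $Y$ and $Z$ are non-empty. We fix an ergodic coupling $(\Omega,m)$, normalized so that $H$-fundamental domains have measure $1$. Identities between maps on $\Omega$ are meant almost everywhere.

\subsection{Matching the points}

\begin{definition}
A subgroup $L\leqslant G$ is \textit{bounded at} $z\in Z$ if there is a measurable map $\Omega\to\Prob(H_z)$ which is $H$-equivariant and $L$-invariant. Here $H$ acts on its quotient $H_z$ by left multiplication. Subgroups of $H$ bounded at a point $y\in Y$ are defined symmetrically.
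\end{definition}

\begin{lemma}\label{lem:point}
For every $z\in Z$, there is $y\in Y$ such that $G[U]$ is bounded at $z$ for every clopen set $U\subset Y\setminus\{y\}$.
\end{lemma}

\begin{proof}
Suppose not. Then every $y$ lies outside some clopen set $U_y$ such that $G[U_y]$ is not bounded at $z$. By compactness, there is a clopen partition $Y=V_1\sqcup\dots\sqcup V_n$ in which each $V_i$ is disjoint from some $U_y$. Boundedness passes to subgroups, so none of the groups $G[Y\setminus V_i]$ is bounded at $z$.

By Theorem~\ref{thm:Hb}(i) and Lemma~\ref{lem:inflation}, we have $\Hb(H,\ell^2(H_z))\neq0$. By Theorem~\ref{thm:Hb}(ii) and (iii), one of the groups $L=G[Y\setminus V_i]$ fixes a non-zero vector $v$ of $\mathrm{Ind}_\Omega\ell^2(H_z)$. The map $\xi_0=|v|^2\colon\Omega\to\ell^1(H_z)$ is non-negative, $H$-equivariant and $L$-invariant. Since $L$ is normal in $G$, so is $\omega\mapsto\xi_0(g\omega)$ for every $g\in G$.

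Enumerate $G=\{g_1,g_2,\dots\}$. By ergodicity, for almost every $\omega$ there is a least index $j(\omega)$ with $\xi_0(g_{j(\omega)}\omega)\neq0$. The function $j$ is invariant under $L\times H$. So the map
\[
\omega\longmapsto\frac{\xi_0(g_{j(\omega)}\omega)}{\|\xi_0(g_{j(\omega)}\omega)\|_1}
\]
shows that $L$ is bounded at $z$, a contradiction.
\end{proof}

For each $z\in Z$, choose such a point and call it $\varphi(z)$. Exchanging the roles of the two groups, we get in the same way a map $\psi\colon Y\to Z$. No regularity of $\varphi$ or $\psi$ is assumed at this stage.

\subsection{Recovering the topology}

\begin{proposition}\label{prop:limit}
If $y_n\to y$ in $Y$ and $\psi(y_n)\to z$ in $Z$, then $\varphi(z)=y$.
\end{proposition}

\begin{proof}
Suppose that $\varphi(z)\neq y$, and choose a clopen set $U$ containing $y$ but not $\varphi(z)$. We will build probability measures on the groups $G_{y_n}$ which are almost invariant under $G[U]$, and then show that this is impossible.

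By the definition of $\varphi$, there is an $H$-equivariant, $G[U]$-invariant map $\xi\colon\Omega\to\Prob(H_z)$. Fix a metric on $Z$, and let $W_n$ be a clopen neighbourhood of $\psi(y_n)$ of diameter at most $1/n$. By the definition of $\psi$, there are $G$-equivariant, $H[Z\setminus W_n]$-invariant maps $\eta_n\colon\Omega\to\Prob(G_{y_n})$.

Let $K$ be the kernel of $H\to H_z$. An element of $K$ is trivial on a neighbourhood of $z$, hence on $W_n$ for large $n$. Therefore
\begin{equation}\label{eq:eventually}
\text{for each }k\in K,\text{ the map }\eta_n\text{ is $k$-invariant for all large }n.
\end{equation}
Choose a set-theoretic section $s\colon H_z\to H$, and define $\theta_n\colon\Omega\to\Prob(G_{y_n})$ by
\[
\theta_n(\omega)=\sum_{p\in H_z}\xi(\omega)(p)\ \eta_n\big(s(p)^{-1}\omega\big).
\]
As the actions of $G$ and $H$ commute, $\theta_n$ is $G[U]$-equivariant. For $h\in H$, the equivariance of $\xi$ gives
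\[
\theta_n(h\omega)=\sum_{p\in H_z}\xi(\omega)(p)\ \eta_n\big(k_{h,p}\,s(p)^{-1}\omega\big),
\qquad k_{h,p}=s(h_zp)^{-1}h\,s(p)\in K.
\]
By~\eqref{eq:eventually} and dominated convergence in the variable $p$, we deduce that
\begin{equation}\label{eq:almost}
\|\theta_n(h\omega)-\theta_n(\omega)\|_1\longrightarrow0
\end{equation}
for almost every $\omega$ and all $h\in H$.

Let $D$ be an $H$-fundamental domain, and set $\mu_n=\int_D\theta_n\,\mathrm dm\in\Prob(G_{y_n})$. For $g\in G[U]$, the set $gD$ is another $H$-fundamental domain. So there is a measurable map $h\colon D\to H$ such that $\omega\mapsto h(\omega)\omega$ is a measure-preserving bijection from $D$ to $gD$. Hence
\[
g\mu_n=\int_{gD}\theta_n\,\mathrm dm=\int_D\theta_n(h(\omega)\omega)\,\mathrm dm(\omega).
\]
By~\eqref{eq:almost} and dominated convergence,
\begin{equation}\label{eq:reiter}
\|g\mu_n-\mu_n\|_1\longrightarrow0\qquad\text{for every }g\in G[U].
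\end{equation}

Now write $G_y=A_y*B_y$. Choose words $a_1,a_2$ representing distinct non-trivial elements of $A_y$, and a word $b$ representing a non-trivial element of $B_y$. These conditions are open, so for large $n$ they also hold at $y_n$, and $y_n\in U$. For such $n$, the elements $[a_1,b]^U$ and $[a_2,b]^U$ of $G[U]$ map to a basis of a free subgroup of $G_{y_n}$. They thus define a free action on $G_{y_n}$ of a free group $\Lambda$ of rank $2$, and a choice of orbit representatives gives a $\Lambda$-equivariant map $G_{y_n}\to\Lambda$. By~\eqref{eq:reiter}, the images of the measures $\mu_n$ are asymptotically invariant probability measures on $\Lambda$. This contradicts the non-amenability of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ME}]
Proposition~\ref{prop:limit}, applied to constant sequences, gives $\varphi\circ\psi=\id_Y$. By symmetry, $\psi\circ\varphi=\id_Z$. If $y_n\to y$, the proposition shows that every accumulation point $z$ of $(\psi(y_n))$ satisfies $\varphi(z)=y$, that is, $z=\psi(y)$. As $Z$ is compact, $\psi$ is continuous. A continuous bijection between Stone spaces is a homeomorphism.
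\end{proof}

\section{Applications to the cube problem}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(Y_s)_{s\in S}$ be non-empty Stone spaces as in Theorem~\ref{thm:ketonen}. For each pair $(s,t)$, choose a clopen partition $Y_{s+t}=U_{s,t}\sqcup V_{s,t}$ and homeomorphisms $Y_s\to U_{s,t}$ and $Y_t\to V_{s,t}$. Apply Proposition~\ref{prop:coding} to $X=\bigsqcup_sY_s$ and to the countable set $\mathcal I$ of these homeomorphisms. It allows us to regard each $Y_s$ as a closed subset of $\cant$, in such a way that every map in $\mathcal I$ is the restriction of an element of $Q$.

Take the family of Theorem~\ref{thm:family} and set $\G_s=G(Y_s)$. This group is infinite and $8$-generated. It is torsion-free, being a subgroup of a product of torsion-free groups. By~\eqref{eq:product} and Theorem~\ref{thm:family},
\begin{equation}\label{eq:iso}
\G_{s+t}\cong G(U_{s,t})\times G(V_{s,t})\cong\G_s\times\G_t .
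\end{equation}
If $\G_s$ and $\G_t$ are quasi-isometric or measure equivalent, then $Y_s$ and $Y_t$ are homeomorphic, by Theorem~\ref{thm:QI} or Theorem~\ref{thm:ME}. Hence $s=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
We keep the same notation. Choose a countable dense set $\Delta\subset X$ which is stable under the maps of $\mathcal I$ and their inverses. The group $\G_s$ acts by left multiplication on the countable set
\[
I_s=\bigsqcup_{y\in\Delta\cap Y_s}G_y,
\]
and hence on $X_s=[0,1]^{I_s}$, preserving the product of the Lebesgue measures. All orbits in $I_s$ are infinite, so this action is ergodic. A non-trivial element of $\G_s$ has non-empty clopen support, which meets $\Delta$. It therefore moves a point of $I_s$, so its fixed set in $X_s$ is null.

The isomorphisms $G_y\to G_{qy}$ of Theorem~\ref{thm:family} give a bijection $I_s\sqcup I_t\to I_{s+t}$ which is equivariant with respect to~\eqref{eq:iso}. It induces the required conjugacy between $X_s\times X_t$ and $X_{s+t}$. Finally, a stable orbit equivalence between the actions of $\G_s$ and $\G_t$ makes these groups measure equivalent, which forces $s=t$.
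\end{proof}

\section{Comments and questions}\label{sec:questions}

By Lemma~\ref{lem:covers}, none of the groups $\G_s$ is finitely presented. This is essential in Section~\ref{sec:QI}, where long relations are what detects the factors. In contrast, Section~\ref{sec:ME} only uses that the free factors $A_y$ and $B_y$ are infinite.

\begin{question}
Is there a finitely presented group which is quasi-isometric to its cube but not to its square?
\end{question}

Our groups also contain non-abelian free subgroups. Any counterexample for measure equivalence has to be non-amenable, by~\cite{OW80}, but we see no such obstruction for quasi-isometry.

\begin{question}
Does quasi-isometry have the cube property among finitely generated amenable groups?
\end{question}

Lastly, a finitely generated group has only countably many direct factors. So the conclusion of Theorem~\ref{thm:main} fails for an uncountable abelian group $S$. This argument no longer applies if the isomorphisms $\G_s\times\G_t\cong\G_{s+t}$ are weakened to equivalences.

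\begin{question}
Does $(\mathbb R,+)$ embed in the semigroup of quasi-isometry classes of finitely generated groups? In the semigroup of their measure equivalence classes?
\end{question}

\end{document}
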